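# Kerr-referenced parametrization of rotating black holes at arbitrary coupling in dynamical Chern–Simons gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Analytical metrics for rotating black holes in dynamical Chern–Simons gravity have so far been formal truncations or fits to weakly coupled numerical data. We prove that the full third-order field equations have an asymptotically flat rotating black hole for every coupling $\xi=\alpha/M^2$ and every spin $|J|/M^2\le j_0$, where $j_0>0$ is independent of $\xi$. This confirms, for small spins, a conjecture of Delsate, Herdeiro, and Radu. The solutions have a fit-free Kerr-referenced representation to any order in the spin, with a remainder bound that holds from zero to arbitrarily strong coupling. At first order in the spin we give a convergent continued fraction and a closed strong-coupling form, both with error bounds. At fixed spin the exact geometry approaches Schwarzschild as $\xi\to\infty$, and the displacement of the shadow decays as $1/\xi$. The value of $j_0$ is not computed.

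## I. Introduction

In dynamical Chern–Simons (dCS) gravity a pseudoscalar is sourced by the Pontryagin density [1]. The Schwarzschild metric remains a solution, but the Kerr metric does not. The rotating solutions depend on a coupling $\xi=\alpha/M^2$ and a spin $j=J/M^2$.

Most analytical work keeps only the leading order in the coupling. Yunes and Pretorius found the term linear in spin [2], and higher orders followed [3]. Spectral methods now reach nearly extremal spin [4]. Closed forms at arbitrary spin have recently been found for several higher-curvature corrections to Kerr [5] and for the dCS pseudoscalar [6]. These results do not address finite $\xi$.

Ali-Haïmoud and Chen treated arbitrary coupling at first order in rotation and found that frame dragging is screened [7]. They noted that the coupling dependence of the neglected terms was unknown. Delsate, Herdeiro, and Radu (DHR) solved the full equations numerically [8]. Their solver lost accuracy as the coupling grew, and they suspected that at a given spin there is no upper bound on $\xi$.

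Murodov *et al.* recently represented numerical solutions as Kerr plus a fitted continued-fraction deformation [9]. Their fit covers $0.014\lesssim\xi\lesssim0.038$ and spins from $0.20$ to $0.55$. It reproduces the total metric to a few parts in $10^5$. Relative to the deformation itself, its worst errors range from $16\%$ to $62\%$.

Here we keep the Kerr subtraction of Ref. [9] and remove both the fit and the restriction on the coupling. We construct exact solutions on the whole strip $0\le\xi<\infty$, $|j|\le j_0$, and we bound the error of their Kerr-referenced expansion throughout it. We know of no earlier existence proof for asymptotically flat rotating black holes of the full dCS equations. The price is that the spin must be small.

Three difficulties arise. First, the linear mixing of metric and scalar grows with the coupling. We show that it is skew and is intertwined by the Laplacian of a conformal product metric, so it cancels from the energy estimates at every order. Second, the equations contain third derivatives. These become skew in the zero-angular-momentum frame. Third, the nonlinear terms also grow with the coupling. Screening compensates for that growth.

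The harmonic gauge and horizon conditions follow Ref. [10]. The use of symmetrizers, elliptic regularization, and contraction in a weaker norm comes from the theory of positive symmetric systems [11].

Section II states the result and constructs the solutions. Section III derives their analytical representation and charges. Light rings are treated in Sec. IV, and Sec. V discusses the limitations.

## II. Theory and construction of the solutions

### A. Dynamical Chern–Simons model

We use the action of Refs. [8,9],
$$
\int d^4x\sqrt{-g}\left[\frac R2+\frac\alpha4\,\phi\,{}^*\!RR-\frac12(\nabla\phi)^2\right].\tag{1}
$$
Its field equations are
$$
R_{ab}+2\alpha C_{ab}=\nabla_a\phi\nabla_b\phi,\qquad \Box\phi=-\frac\alpha4\,{}^*\!RR,\tag{2}
$$
with the trace-free tensor
$$
C^{ab}=\nabla_c\phi\,\epsilon^{cde(a}\nabla_eR^{b)}{}_d+\nabla_c\nabla_d\phi\,{}^*\!R^{d(ab)c}.\tag{3}
$$
The sign of $\alpha$ can be absorbed in $\phi$, so we take $\alpha\ge0$. The charges are defined by $g_{tt}\simeq-1+2M/r$ and $g_{t\varphi}\simeq-2J\sin^2\theta/r$.

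We fix the scale by setting the surface gravity to $1/4$, so that the static solution has unit mass. With $\Omega$ the horizon angular velocity, define
$$
\sigma=1+\alpha,\qquad L=\sigma^{1/3},\qquad \eta=\sigma|\Omega|.\tag{4}
$$
The length $L$ will be the screening radius, and $\eta$ will be comparable to $|j|$. From here on, constants in $\lesssim$ and $O(\cdot)$ are **independent of $\alpha$ and $\Omega$**. They may depend on the number of derivatives.

### B. Boundary conditions and main result

Put $\tau=it$, with period $8\pi$. The Schwarzschild metric
$$
g_0=N\,d\tau^2+\frac{dr^2}{N}+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad N=1-\frac2r,\tag{5}
$$
is smooth on $\mathcal M=\mathbb R^2\times S^2$, with $r=2$ at the origin of $\mathbb R^2$. Tensors are measured with $g_0$. We write $D=r\nabla_0$ and $K=\partial_\varphi$.

The unknown is a pair $u=(h,\phi)$ on $\mathcal M$ with the following symmetries.

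- Both fields are invariant under rotations of $\tau$ and $\varphi$, and under $(\tau,\varphi)\to(-\tau,-\varphi)$.
- Equatorial reflection preserves the symmetric tensor $h$ and reverses $\phi$.
- The component $h_{\tau\varphi}$ is imaginary. All other components and $\phi$ are real.

We call $(h_{\tau\varphi},\phi)$ the *odd* part and the remaining components the *even* part.

Fix a smooth cutoff $\zeta(r)$ equal to $1$ for $r\le3$ and to $0$ for $r\ge4$. The physical metric is
$$
g=(g_0+h)\big|_{d\tau\to i\,dt,\ \ d\varphi\to d\varphi-\Omega\zeta\,dt}.\tag{6}
$$
For small $h$ it is real, Lorentzian, and circular. Near the horizon the second substitution is the passage to a corotating angle. The boundary conditions are regularity of $u$ on $\mathcal M$ and decay at infinity.

**Main result.** *Fix integers $n\ge1$ and $s\ge3$. There is $\eta_0>0$, depending only on $n$ and $s$, such that the following holds for all $\alpha\ge0$ and all $\Omega$ with $\eta\le\eta_0$.*

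*(a) Equations (2) have an asymptotically flat solution of the form (6). It is of class $C^s$ on and outside a bifurcate Killing horizon with surface gravity $1/4$ and angular velocity $\Omega$.*

*(b) Let $h^{\rm K}$ describe the Kerr solution obtained at $\alpha=0$ with the same $\Omega$. Then*
$$
h=h^{\rm K}+\sum_{m=1}^n\Omega^m\Delta h_m+\mathcal R_h,\qquad \phi=\sum_{m=1}^n\Omega^m\phi_m+\mathcal R_\phi,\tag{7}
$$
*where, for $r\ge2$ and $i\le s$,*
$$
|D^i\mathcal R_h|\lesssim\frac{\alpha^2}{\sigma^3}\,\eta^{n+1},\qquad |D^i\mathcal R_\phi|\lesssim\frac{\alpha}{\sigma^2}\,\eta^{n+1}.\tag{8}
$$
*The coefficients are those of the slow-rotation expansion at finite $\alpha$. The term of order $m$ has the parity of $m$ and contains only multipoles $\ell\le m$.*

*(c) The charges satisfy*
$$
M=1+O(\eta^2\sigma^{-2/3}),\qquad J=I(\alpha)\,\Omega\,[1+O(\eta^2)],\qquad \sigma\lesssim I\lesssim\sigma.\tag{9}
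$$
*There is $j_0>0$, depending only on $n$ and $s$, such that every pair $(\xi,j)$ with $\xi\ge0$ and $|j|\le j_0$ is attained.*

The proof occupies the rest of this section and Secs. III A and III B.

### C. Reduced system

Let $\bar g$ be the metric (6) with $h=0$, and put $V^a=g^{bc}(\Gamma^a_{bc}-\bar\Gamma^a_{bc})$. Define
$$
S_{ab}=R_{ab}-\nabla_{(a}V_{b)},\qquad (YS)^{ab}=2\alpha\nabla_c\phi\,\epsilon^{cde(a}\nabla_eS^{b)}{}_d .
$$
We replace the Ricci tensor by $S$ in both (2) and (3). The reduced system is $F(\Omega,u)=0$, where
$$
F=r^2\Big(S_{ab}+(YS)_{ab}+2\alpha\nabla_c\nabla_d\phi\,{}^*\!R^{d}{}_{(ab)}{}^{c}-\nabla_a\phi\nabla_b\phi,\ \ -2\Box\phi-\tfrac\alpha2{}^*\!RR\Big).\tag{10}
$$
Undoing the substitutions in (6) makes $F$ a field on $\mathcal M$ with the symmetries of $u$. The Lorentzian volume form becomes $-i$ times the real volume form of $g_0+h$.

The parameter $\Omega$ enters only through the structure functions of the coframe in (6). These are proportional to $\Omega\zeta'K$. They are supported in $3\le r\le4$ and do not affect the highest derivatives.

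Counting derivatives gives
$$
F=F_{\rm E}+\alpha r^{-2}F_{\rm CS}.\tag{11}
$$
Here $F_{\rm E}$ and $F_{\rm CS}$ are analytic functions of $\Omega$, $u$, and the $D$-derivatives of $u$. They vanish at zero and do not depend on $\alpha$. Their coefficients are bounded with all $D$-derivatives. Every nonlinear term therefore has a coefficient of size at most
$$
\varpi=1+\sigma/r^2 .
$$
Third derivatives occur only in $YS$, and linearly. We write that part of $F$ as $\mathcal T(u)u$. The operator $\mathcal T(u)$ acts on $D^3h$, with coefficients $\alpha r^{-2}D\phi$ times analytic functions of $h$.

We use the pairing and norms
$$
\langle u,v\rangle={\rm Re}\int_{\mathcal M}u^*\!\cdot v\;r^{-2}dV_0,\qquad \|u\|_k^2=\sum_{i\le k}\langle D^iu,D^iu\rangle,\tag{12}
$$
and call the corresponding spaces of fields with the above symmetries $H^k$. Let $|u|_k$ be the supremum over $R=2,4,8,\dots$ of $R^{-1/2}$ times the $H^k$ norm on $R\le r\le2R$. Sobolev embedding on these shells gives
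$$
|D^iu|\lesssim r^{-1/2}\|u\|_{i+3},\qquad |ab|_k\lesssim|a|_k|b|_k,\qquad \|av\|_m\lesssim|a|_k\|v\|_m,\tag{13}
$$
for $k\ge3$ and $m\le k$. We fix $k$ sufficiently large in terms of $n$ and $s$.

### D. First-order profiles

Write an odd metric perturbation as $-2r^2\sin^2\theta\,w\,dt\,d\varphi$. To first order [7],
$$
{}^*\!RR=-\frac{24}{r^3\sin\theta}\,\partial_r\partial_\theta(w\sin^2\theta).
$$
The quadratic action, per unit $t$ and $\varphi$, is
$$
\int\!\Big[\tfrac14r^4\sin^3\!\theta\Big(w_r^2+\frac{w_\theta^2}{r^2N}\Big)-\tfrac12\sin\theta\,(r^2N\phi_r^2+\phi_\theta^2)\Big]dr\,d\theta-6\alpha\,b(w,\phi),\tag{14}
$$
where
$$
b(w,\phi)=\int\frac\phi r\,\partial_r\partial_\theta(w\sin^2\theta)\,dr\,d\theta .
$$
For $w=\omega(r)$ and $\phi=p(r)\cos\theta$ we recover the equations of Ref. [7],
$$
r^4\omega'=\frac{12\alpha p}{r}-6J_1,\qquad (r^2Np')'-2p=\frac{12\alpha\omega'}{r},\tag{15}
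$$
with $J_1$ a constant. Set $\lambda=12\alpha$ and
$$
\omega=6J_1\int_r^\infty\frac{y}{r^4}\,dr,\qquad p=\frac{J_1r(1-y)}{2\alpha}.\tag{16}
$$
For $\alpha=0$ we take $y=1$ and $p=0$. Equations (15) reduce to
$$
\mathcal Ky\equiv-(r^4Ny')'+\Big(2r+\frac{\lambda^2}{r^4}\Big)y=2r,\qquad y(\infty)=1.\tag{17}
$$

The operator $\mathcal K$ is elliptic on $\mathbb R^2$, where $r=2$ is an interior point, and it obeys the maximum principle. With $x=\lambda/(3r^3)$, direct differentiation gives
$$
\mathcal KG(x)=\frac{\lambda^2}{r^4}(G-NG_{xx})+2r(G+3xG_x),\qquad \mathcal Kr^{-1}\ge2r,\qquad \mathcal Kr^5\ge r(\lambda^2-40r^6).
$$

Take $G=x/(1+x)$. Then $\mathcal KG\ge\lambda^2/(36r^4)$, as three cases show. For $x\ge1$, use $G\ge1/2$. For $x\le1$ and $r\ge4$, use $-NG_{xx}\ge1/8$. For $x\le1$ and $r\le4$, use $2rG\ge rx$ and $\lambda^2/r^4=9x^2r^2$. Since $\mathcal K(1-y)=\lambda^2/r^4$, solving on expanding discs gives a unique regular solution, with
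$$
0\le1-y\le\min\{1,\;36x/(1+x)\}.\tag{18}
$$

Next, $\mathcal K(y-e^{-x})=2r[1-e^{-x}(1-3x+9x^2)]$, which has modulus at most $8r$. We compare with $4/r$ everywhere, and then with $320r^5/\lambda^2$ on $r^6\le\lambda^2/80$. This gives
$$
|y-e^{-x}|\le\min\{4/r,\;320r^5/\lambda^2\}.\tag{19}
$$

The resulting bounds extend to all derivatives:
$$
|D^iy|\lesssim\min\{1,(r/L)^5\},\qquad |D^i(1-y)|\lesssim\frac{x}{1+x}.\tag{20}
$$
To see this, consider $r^{-2}\mathcal Kz=f$ on a shell $r\sim R$, with scale-invariant norms. Put $\nu^2=1+\lambda^2/R^6$ and $E_i=\|z\|_{i+1}^2+\nu^2\|z\|_i^2$, with $E_{-1}=\|z\|_0^2$. Differentiate $i$ times and test with $D^iz$ times the square of a cutoff. One obtains $E_i\lesssim E_{i-1}+\nu^{-2}\|f\|_i^2$, with the right side taken on a slightly larger shell. Hence $\|z\|_i\lesssim\|z\|_0+\nu^{-2}\|f\|_i$. Applying this to $z=y$ and $z=1-y$ proves (20).

The condition $\omega(2)=\Omega$ gives $J_1=I\Omega$, where
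$$
I^{-1}=6\int_2^\infty y\,r^{-4}dr.\tag{21}
$$
Equation (20) gives $I^{-1}\lesssim\sigma^{-1}$. Equation (18) gives the reverse bound, since $y\ge1/2$ beyond a fixed multiple of $L$.

Let $\bar u$ be the odd field with $w=\omega-\Omega\zeta$ and $\phi=p\cos\theta$. It is smooth on $\mathcal M$ because $w(2)=0$. The vector $V$ is even in $\Omega$, so $\bar u$ solves (10) to first order. From (16) and (20),
$$
|D^i\bar u|\lesssim\frac{\eta\,r}{\sigma+r^3}.\tag{22}
$$

### E. Linearization at Schwarzschild

The derivative of $F$ with respect to $u$ at zero is
$$
\mathcal L_\alpha=\mathcal L_0+\alpha B,\qquad \mathcal L_0=r^2\big(\tfrac12\Delta_{\rm L},\,-2\nabla_0^2\big),
$$
where $\Delta_{\rm L}$ is the Lichnerowicz Laplacian. Both terms preserve parity. The second-order operator $B$ vanishes on even fields. Its coefficients contain the background curvature and are $O(r^{-3})$.

*Cancellation of the coupling.* The odd part of $h$ is imaginary. The complex conjugation in (12) therefore reverses the sign of the metric variation of (14) relative to the scalar variation. It follows that
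$$
\langle\tilde v,Bv\rangle={\rm const}\times\big[b(\tilde w,\phi)-b(w,\tilde\phi)\big].\tag{23}
$$

The metric $g_0/r^2$ is a product of a two-dimensional metric and the unit sphere. Let $\hat\Lambda$ be its Lichnerowicz Laplacian, and define
$$
\Lambda(h,\phi)=\big(r^2\hat\Lambda(h/r^2),\ r\hat\Lambda(\phi/r)\big).
$$
Then $\Lambda$ equals $D^\dagger D$ plus lower-order terms whose coefficients are bounded with all derivatives. On $\psi=\phi/r$ and $U=w\sin^2\theta$ it acts by
$$
\hat\Lambda\psi=-r^2(N\psi_r)_r-\frac{(\sin\theta\,\psi_\theta)_\theta}{\sin\theta},\qquad
\hat\Lambda U=-N(r^2U_r)_r-\sin\theta\Big(\frac{U_\theta}{\sin\theta}\Big)_\theta .
$$
The map $U\mapsto r^2U_{r\theta}/\sin\theta$ intertwines these two operators. The form $b$ pairs the image of this map with $\psi$ in the measure $r^{-2}\sin\theta\,dr\,d\theta$, for which the scalar operator is symmetric. Thus $\Lambda$ can be moved from either argument of $b$ to the other. By (23),
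$$
\langle\Lambda^mv,Bv\rangle=0\qquad(m\ge0)\tag{24}
$$
for smooth $v$ of compact support. This identity is the source of uniformity in the coupling.

*Invertibility.* We next show that $\mathcal L_0:H^m\to H^{m-2}$ is an isomorphism and that
$$
\|v\|_0\lesssim\|\mathcal L_\alpha v\|_0 .\tag{25}
$$
On $\tau$-independent fields, $r^{-2}\mathcal L_0$ is formally self-adjoint and approaches a multiple of the flat Laplacian on $\mathbb R^3$ in each component. Such operators are Fredholm of index zero for decay rates strictly between $r^0$ and $r^{-1}$ [12]. Our rate is $r^{-1/2}$, so it suffices to exclude a kernel. The same theory applies to $r^2\nabla_0^2$ on vector fields $Z$, which is invertible by the maximum principle for $|Z|^2$.

For odd $v$, Eqs. (14) and (23) give
$$
\langle v,\mathcal L_\alpha v\rangle=16\pi^2\!\int\!\Big[r^4\sin^3\!\theta\Big(w_r^2+\frac{w_\theta^2}{r^2N}\Big)+2\sin\theta\,(r^2N\phi_r^2+\phi_\theta^2)\Big]dr\,d\theta\gtrsim\|v\|_0^2 .
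$$
For $w$, which vanishes at $r=2$, we used Hardy's inequality $\int r^2w^2N^{-1}dr\lesssim\int r^4w_r^2\,dr$. For $\phi$, which has zero spherical mean, we used the Poincaré inequality. This settles the odd sector.

Suppose now that $h$ is even and $\Delta_{\rm L}h=0$. Then $h$ is smooth and $D^ih=O(1/r)$. Its trace and divergence are harmonic and decay, so they vanish. Hence $h$ solves the linearized vacuum equations. We may take it to have a single multipole $\ell$, which is even by reflection symmetry.

For $\ell\ge2$, the Regge–Wheeler gauge vector $Z$ is built from $h$ without integration, so it is smooth and bounded. The static equations [13] give
$$
h-\mathcal L_Zg_0=\big[H(dr^2/N-N\,d\tau^2)+r^2G\,g_{S^2}\big]P_\ell(\cos\theta),
$$
$$
(r^2NH')'=\Big[\ell(\ell+1)+\frac4{r^2N}\Big]H,\qquad G'=H'+\frac{2H}{r^2N},
$$
where $\mathcal L_Z$ is the Lie derivative. Smoothness requires $H(2)=0$. Since $H$ and $G$ decay, the maximum principle gives $H=0$, and then $G=0$.

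For $\ell=0$, Birkhoff's theorem and decay give $h=\delta M\,\partial_Mg_0+\mathcal L_Zg_0$ on $r>2$, with $Z=z(r)\partial_r$ and $z=h_{\theta\theta}/2r$. Thus
$$
h^\tau{}_\tau=\frac{2(z-r\,\delta M)}{r^2N},\qquad h^r{}_r=2z'-h^\tau{}_\tau .
$$
Smoothness requires these to be finite and equal at $r=2$. Finiteness gives $z(2)=2\delta M$. Their values are then $z'(2)\mp\delta M$, so $\delta M=0$ and $Z$ is smooth.

In both cases $h=\mathcal L_Zg_0$ with $Z$ smooth and bounded. Since $h$ is transverse and traceless, $\nabla_0^2Z=0$. A bounded harmonic vector field tends to a constant Cartesian vector, which the symmetries force to vanish. Hence $Z=0$ and $h=0$. This proves invertibility and (25).

### F. Control of the third derivatives

We now prove the main linear estimate. *There is $\delta>0$, independent of $\alpha$, such that if $|\varpi u|_k\le\delta$ and $f\in H^{k-2}$, then*
$$
[\mathcal L_\alpha+\mathcal T(u)]v=f
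$$
*has a unique solution $v\in H^k$, and*
$$
\|v\|_m\lesssim\|f\|_{m-2},\qquad m=k-1,\ k.\tag{26}
$$

*The symmetrizer.* Write $(g_0+h)(K,\cdot)=g_{\varphi\varphi}(d\varphi+\beta)$ and put $A=1+K\otimes\beta$. Then $\det A=1$ and $g_0+h=\gamma(A\,\cdot,A\,\cdot)$. The metric $\gamma$ is real and Riemannian, because $A$ removes the imaginary shift.

Forming $\beta$ involves division by $K$ at the axis, which costs one derivative. Indeed, in a disc centered on a pole, an invariant vector field $Z=zK$ satisfies
$$
z(\mathbf x)=\int_0^1t\,({\rm curl}\,Z)(t\mathbf x)\,dt .
$$
This map is bounded from $H^k$ to $H^{k-1}$. Apply it on each sphere to $h_{\rm even}(K,\cdot)$ and to the sphere index of $h_{\rm odd}$. The result is $|\varpi r\beta|_{k-1}+|\varpi(\gamma-g_0)|_{k-1}\lesssim\delta$.

The principal part of $S$ is $-\frac12g^{cd}\nabla_{0c}\nabla_{0d}h$. Contract the coefficients of $\mathcal T$ with three copies of a real covector $e$, and express the result in terms of $\gamma$ by means of $A$. This transformation fixes $d\phi$ and sends $e$ to $e-e(K)\beta$.

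Apart from terms containing $e(K)$, the result is a real multiple of $i\gamma^{-1}(e,e)$ times the action of the two-form $*_\gamma(d\phi\wedge e)$ on symmetric tensors. That action is an infinitesimal rotation, so it is real and antisymmetric. With the factor $i$ it is Hermitian.

Terms containing $e(K)$ have lower differential order on invariant tensors. The reason is that $\nabla_{0K}h$ is an algebraic expression in $h$ and the bounded tensor $\nabla_0K$.

Let $\Sigma$ represent, relative to $g_0$, the Hermitian tensor inner product of $\gamma$ transported by $A$. Let it act as the identity on scalars. We have shown that
$$
\Sigma\,[\mathcal L_\alpha+\mathcal T(u)]=\mathcal L_\alpha+a^{cde}D_cD_dD_e+\mathcal Z,\tag{27}
$$
where the matrices $a^{cde}$ are Hermitian and $\mathcal Z$ has order two. The coefficients of both extra terms are $O(\delta)$ in $|\cdot|_{k-1}$. This includes the contribution $\alpha(\Sigma-1)B$, since $|\varpi(\Sigma-1)|_{k-1}\lesssim\delta$.

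*The estimate.* For $0\le t\le1$ and $0\le\mu\le\delta$, consider
$$
\mathcal P=(1+\mu D^\dagger D)\mathcal L_0+t(\alpha B+\mathcal T).
$$
Pair $\Sigma\mathcal Pv$ with $\Lambda^{m-1}v$, for smooth $v$ of compact support. The term $t\alpha B$ drops out by (24). Integration by parts and interpolation show that $(1+\mu D^\dagger D)\mathcal L_0$ contributes at least
$$
c\big(\|v\|_m^2+\mu\|v\|_{m+1}^2\big)-C\|v\|_0^2 .
$$
The terms $\mathcal Z$ and $\mu(\Sigma-1)D^\dagger D\mathcal L_0$ contribute $O(\delta)$ times the quantity in parentheses.

For the third-order term put $X=D^{m-1}v$. Commuting derivatives and integrating by parts leaves $\langle X,aD^3X\rangle$, plus terms with at most $m$ derivatives on each $v$ and at most $m-1$ on $a$. By (13), the latter are $O(\delta)\|v\|_m^2$. Since $a$ is Hermitian and the order is odd, three integrations by parts express $2\langle X,aD^3X\rangle$ through terms in which $a$ is differentiated. These are $O(\delta)\|X\|_1^2$.

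The whole pairing is at most $C\|v\|_m\|\mathcal Pv\|_{m-2}$. Finally, (25) at coupling $t\alpha$ gives $\|v\|_0\lesssim\|\mathcal Pv\|_0+\delta\|v\|_4$. For small $\delta$ we conclude that
$$
\|v\|_m+\sqrt\mu\,\|v\|_{m+1}\lesssim\|\mathcal Pv\|_{m-2}.\tag{28}
$$

*Solvability.* Fix $\mu>0$. At $t=0$ the map $\mathcal P:H^{k+2}\to H^{k-2}$ is a product of two isomorphisms. The remaining terms have order at most three and are controlled by (28). Hence $\|v\|_{k+2}\le C_{\mu,\alpha}\|\mathcal Pv\|_{k-2}$ uniformly in $t$. The method of continuity makes $\mathcal P$ invertible at $t=1$.

Now let $\mu\to0$. By (28) the solutions have a weak limit in $H^k$, which solves the equation and satisfies (26). The estimate with $\mu=0$ and $m=k-1$ extends by density to all of $H^k$ and gives uniqueness.

### G. Nonlinear iteration

We first need an approximate solution whose residual is $O(\eta^2/\sigma r)$. All pointwise bounds in this subsection hold with any number of $D$-derivatives. Equation (22) implies
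$$
\varpi|\bar u|\lesssim\frac\eta r,\qquad |\bar u|^2\lesssim\frac{\eta^2}{\sigma r}.
$$
The linear terms of $F(\Omega,\bar u)$ vanish. The quadratic terms of $F_{\rm E}$, all terms of higher degree, and all terms in $r\le5$ have the required size. The scalar equation has no quadratic term, by parity.

What remains is the part of $2\alpha r^2C_{ab}$ bilinear in $\phi$ and $\omega$, in $r\ge4$. In the coframe containing $d\varphi-\omega\,dt$, this part depends on $\omega$ only through $\omega'$. Call it $Q$. It is $\alpha r^{-2}$ times a bilinear expression in $\phi$, $r^2\omega'$, and their $D$-derivatives. By (20) and (22),
$$
|Q|\lesssim\frac{\eta^2r^2}{(L+r)^5}.
$$
Returning to the fixed coframe adds a term of size $|r\omega|\,\alpha r^{-3}|\phi|\lesssim\eta^2/\sigma r$, which is acceptable.

The tensor $Q$ is even. Let $\tilde\zeta$ vanish for $r\le4$ and equal $1$ for $r\ge5$. In Cartesian components define
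$$
\hat h=-2\tilde\zeta\,(-\Delta_{\mathbb R^3})^{-1}\big(\tilde\zeta Q/r^2\big).
$$
The Newtonian kernel and interior estimates give
$$
|\hat h|\lesssim\frac{\eta^2}{L^2(L+r)}\le\frac{\eta^2}{\sigma}.\tag{29}
$$
Since $B$ annihilates even fields, $\mathcal L_\alpha\hat h=-Q+O(\eta^2/\sigma r)$. Put $u_*=\bar u+(\hat h,0)$. Then $\varpi|u_*|\lesssim\eta/r$, so the new nonlinear terms are $O(\eta^3/\sigma r)$. As $1/r$ belongs to every $H^m$,
$$
|\varpi u_*|_{k+1}\lesssim\eta,\qquad \|F(\Omega,u_*)\|_{k-2}\lesssim\eta^2/\sigma.\tag{30}
$$

We seek $u=u_*+v$ in the ball $\|v\|_k\le\eta/\sigma$. There $|\varpi u|_k\lesssim\eta$, so (26) applies. Define $\mathcal N$ by
$$
F(\Omega,u_*+v)=F(\Omega,u_*)+[\mathcal L_\alpha+\mathcal T(u_*+v)]v+\mathcal N(v).
$$
It contains at most two derivatives of $v$, and $\mathcal N(0)=0$. For $v,v',v''$ in the ball and $m=k-1,k$, Eqs. (11) and (13) give
$$
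\|\mathcal N(v)-\mathcal N(v')\|_{m-2}\lesssim\eta\|v-v'\|_m,
$$
$$
\|[\mathcal T(u_*+v)-\mathcal T(u_*+v')]v''\|_{k-3}\lesssim\eta\|v-v'\|_{k-1}.
$$

Starting from $v_0=0$, solve
$$
[\mathcal L_\alpha+\mathcal T(u_*+v_i)]\,v_{i+1}=-F(\Omega,u_*)-\mathcal N(v_i).\tag{31}
$$
By (26) and (30), $\|v_{i+1}\|_k\lesssim\eta^2/\sigma$, so the iterates stay in the ball for small $\eta_0$. Subtracting successive equations gives
$$
\|v_{i+1}-v_i\|_{k-1}\lesssim\eta\,\|v_i-v_{i-1}\|_{k-1}.
$$
The iteration converges geometrically in $H^{k-1}$, at a rate independent of the coupling. Its limit solves $F=0$ and satisfies
$$
\|v\|_k\lesssim\eta^2/\sigma.\tag{32}
$$
The same difference estimate shows that it is the only solution in the ball.

### H. Gauge constraint and horizon regularity

It remains to show that $V=0$. Put $\Theta_{ab}=\nabla_{(a}V_{b)}$. The reduced metric equation reads
$$
R_{ab}+2\alpha C_{ab}-\nabla_a\phi\nabla_b\phi=\Theta_{ab}+(Y\Theta)_{ab}.
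$$
The scalar equation holds exactly. Diffeomorphism invariance of (1) then makes the trace reverse of the left side divergence free. Since $Y\Theta$ is trace free,
$$
\Box V_b+R_b{}^aV_a+2\nabla^a(Y\Theta)_{ab}=0.\tag{33}
$$

Second derivatives of $\Theta$ occur twice in the last term. One occurrence is a commutator. The other is, up to a commutator, the dual of $d\phi\wedge d({\rm div}\,\Theta)$. This three-form vanishes, because both factors involve only $dr$ and $d\theta$.

Equation (33) is therefore of second order. Using $\varpi|D^iu|\lesssim\eta$, it gives $\|r^2\nabla_0^2V\|_0\lesssim\eta\|V\|_2$. The vector Laplacian is invertible, so $V=0$ for small $\eta_0$. The full equations (2) hold.

Near the horizon, let $(X,T)$ be Cartesian coordinates on $\mathbb R^2$. An invariant tensor is built from $dX^2+dT^2$, $X\,dX+T\,dT$, $X\,dT-T\,dX$, and tensors on the sphere. Its coefficients are even in the radius. An even $C^{2s}$ function is a $C^s$ function of the square of its argument [14]. For large $k$ the coefficients are thus $C^s$ functions of $X^2+T^2$.

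Replacing $T$ by $iT$ gives a real $C^s$ metric in Kruskal coordinates. Its bifurcate horizon is generated by $\partial_t+\Omega\partial_\varphi$, with surface gravity $2\pi/8\pi=1/4$. Together with the falloff obtained in Sec. III B, this proves part (a). At $\alpha=0$ the solution is a regular circular vacuum black hole, and hence is Kerr [15].

## III. Kerr-referenced representation

### A. Remainder at every order in the spin

Put $\mathcal G(v)=F(\Omega,u_*+v)-\mathcal L_\alpha v$, so that $v=-\mathcal L_\alpha^{-1}\mathcal G(v)$. On the ball of radius $\eta/\sigma$ in $H^m$, with $m$ large, $\mathcal G$ maps into $H^{m-3}$ with Lipschitz constant $O(\eta)$. By (26) with $u=0$, the inverse $\mathcal L_\alpha^{-1}$ regains two derivatives uniformly in $\alpha$.

Define $v^{(0)}=0$ and $v^{(i+1)}=-\mathcal L_\alpha^{-1}\mathcal G(v^{(i)})$. Induction from (30) and (32) gives
$$
\|v^{(i)}\|_{k-i}\lesssim\eta^2/\sigma,\qquad \|v-v^{(i)}\|_{k-i}\lesssim\eta^{i+2}/\sigma .
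$$
Each $v^{(i)}$ is built from analytic operations and one fixed linear inverse. It is therefore holomorphic in $\Omega$ for $\sigma|\Omega|<\eta_0$, with the same bound. Apply Cauchy's estimate to $v^{(n-1)}$ and halve $\eta_0$. This yields
$$
u=\sum_{m=1}^n\Omega^mu_m+O(\eta^{n+1}/\sigma),\tag{34}
$$
with $s$ derivatives. For $n=1$, the field $\hat h$ joins the remainder by (29).

Substitution in $F=0$ shows that $\mathcal L_\alpha u_m$ is fixed by the lower orders. The $u_m$ are thus the unique slow-rotation coefficients. The system is covariant under rotations acting on $u$ and $\Omega K$, so $u_m$ contains only $\ell\le m$. It is also invariant under reversal of $\Omega$ and of the odd fields, so $u_m$ has the parity of $m$.

For $\alpha\ge1$, Eq. (8) follows by subtracting the Kerr case of (34).

For $\alpha\le1$ we must extract the powers of $\alpha$. In this range (34) also holds in $H^{k-n}$. The scalar equation gives $\phi=\alpha\,\Phi(\Omega,h)$, with $\Phi$ analytic. The metric equation becomes $r^2S(\Omega,h)=\alpha^2\mathcal E(\Omega,h)$, with $\mathcal E$ analytic from $H^{m+1}$ to $H^{m-2}$.

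The left side is of second order and has an invertible linearization. The analytic inverse function theorem therefore gives
$$
h-h^{\rm K}=\alpha^2\,\Xi(\alpha^2,\Omega,h),
$$
with $\Xi$ analytic from $H^{m+1}$ to $H^m$. Inserting (34) into $\Phi$ and $\Xi$ proves (8), and with it part (b).

### B. Coupling–spin family

To obtain the charges, put $\rho=r/L$ and $u-\bar u=\eta^2L^{-3}\mathcal U$. By (29) and (32), $\mathcal U=O(\rho^{-1/2})$. For $\rho\ge5$ we have $\varpi\lesssim L$, $|\bar u|\lesssim\eta L^{-2}\rho^{-2}$, and $\alpha r^{-3}\le\rho^{-3}$. The reduced equations become
$$
\rho^2\Delta_{\mathbb R^3}\,\mathcal U=O\big(\rho^{-1}|\mathcal U|+|\mathcal U|^2+\rho^{-4}\big).
$$
Here $|\mathcal U|$ includes three $D$-derivatives, and the relation may be differentiated.

A decaying solution of $\Delta\mathcal U=O(\rho^{-2-c})$, with $c>0$ not an integer, is a finite sum of flat multipoles plus $O(\rho^{-c})$. Using $c=3/4$ and then $c=3/2$ shows that $\mathcal U$ is a bounded multiple of $1/\rho$ plus $O(\rho^{-3/2})$. Hence $M-1=O(\eta^2L^{-2})$.

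By Sec. III A, the odd part of $v$ is $O(\eta^3/\sigma)$ in $H^{k-1}$, so $\mathcal U_{\rm odd}=O(\eta\rho^{-1/2})$. Every term in its equation has an odd factor. Thus
$$
\rho^2\Delta_{\mathbb R^3}\,\mathcal U_{\rm odd}=O\big(\rho^{-1}|\mathcal U_{\rm odd}|+\eta\rho^{-3}\big).
$$
Symmetry forbids an odd monopole. Taking $c=3/2$ and then $c=5/2$ leaves a dipole of size $O(\eta)$. Therefore $J-I\Omega=O(\eta^3/L)$, which proves (9).

The solution depends continuously on $(\alpha,\Omega)$ on compact subsets of $\mathcal M$. Indeed, by (32), any limit along a convergent parameter sequence lies in the uniqueness ball. The falloff estimates are locally uniform in the parameters, so $M$ and $J$ are continuous as well.

Given $\xi>0$, consider the rectangle $\xi/2\le\alpha\le2\xi$, $-\eta_0\le\sigma\Omega\le\eta_0$. By (9), $\alpha/M^2-\xi$ has opposite signs on the first pair of sides. On the second pair, $\pm J/M^2\ge j_0$ for some $j_0>0$ independent of $\xi$. The Poincaré–Miranda theorem gives a point with $\alpha/M^2=\xi$ and any prescribed $|j|\le j_0$. The case $\xi=0$ is Kerr. This completes the proof of the main result.

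### C. Continued fraction at first order

The leading term of (7) is
$$
\Omega\,\Delta h_1=-2r^2\sin^2\theta\,\Big(\omega-\frac{8\Omega}{r^3}\Big)dt\,d\varphi,\qquad \Omega\,\phi_1=p\cos\theta .
$$
These profiles can be generated by rational arithmetic at any coupling.

Let $\mathcal AP=-(r^2NP')'+2P$, and let $T$ be multiplication by $r^{-6}$ followed by $\mathcal A^{-1}$. The operator $T$ is positive and self-adjoint in $L^2(r^{-6}dr)$, and also in the inner product defined by $\mathcal A$. Its norm is at most $1/128$, because $\mathcal A\ge2$ and $r\ge2$. Writing $p=72\alpha J_1P$, Eqs. (15) give
$$
(1+\lambda^2T)P=Tr,\qquad ry=(1+\lambda^2T)^{-1}r .
$$
Moreover,
$$
\mathcal Ar^{-m}=-(m-2)(m+1)r^{-m}+2m^2r^{-m-1}.
$$
Thus $Tr,T^2r,\dots$ are polynomials in $1/r$ of increasing degree, with rational coefficients. The first is
$$
Tr=\frac5{576}\Big(\frac1{r^2}+\frac2{r^3}+\frac{18}{5r^4}\Big),
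$$
which reproduces the Yunes–Pretorius scalar [2].

By (21), $4/I=24\,(r,(1+\lambda^2T)^{-1}r)$ in $L^2(r^{-6}dr)$. This is the Stieltjes transform of a probability measure with bounded, infinite support. Such a transform has a convergent continued fraction with positive coefficients, whose convergents are alternately upper and lower bounds [16]. Hence, for every $\alpha$,
$$
\frac4{I}=\cfrac1{1+\cfrac{a_1\alpha^2}{1+\cfrac{a_2\alpha^2}{1+\cdots}}},\tag{35}
$$
with rational $a_i>0$. The first two moments give
$$
a_1=3456\,(r,Tr)=\frac{709}{3584},\qquad a_1+a_2=144\,\frac{(Tr,Tr)}{(r,Tr)}=\frac{175217}{608322}.
$$
The value of $a_1$ agrees with the perturbative shift of the horizon angular velocity quoted in Ref. [8].

For the full profile, let $P^{[m]}$ be the Galerkin approximation to $P$ in the span of $Tr,\dots,T^mr$. It is the orthogonal projection in the norm
$$
\|P\|_E^2=\int_2^\infty\big(r^2NP'^2+2P^2+\lambda^2r^{-6}P^2\big)dr .
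$$
Put $\omega^{[m]}=2J_1/r^3-6\lambda^2J_1\int_r^\infty P^{[m]}r^{-5}dr$. This is polynomial in $1/r$ and rational in $\alpha^2$. For example,
$$
\omega^{[1]}=\frac{2J_1}{r^3}-\frac{5\alpha^2J_1}{4r^6\,[1+(a_1+a_2)\alpha^2]}\Big(1+\frac{12}{7r}+\frac{27}{10r^2}\Big).
$$
For every coupling and all $r\ge2$,
$$
|\omega-\omega^{[m]}|\le2|J_1|\,q^{m+1},\qquad q=\frac{\sqrt{1+9\alpha^2/8}-1}{\sqrt{1+9\alpha^2/8}+1}.\tag{36}
$$

To prove this, note that the spectrum of $1+\lambda^2T$ lies in $[1,1+9\alpha^2/8]$. The Chebyshev bound for conjugate gradients [17] gives $\|P-P^{[m]}\|_E\le2q^m\|P\|_E$. For any $f$ we also have $\lambda^2\int f^2r^{-6}dr\le4q\|f\|_E^2$. The Cauchy–Schwarz inequality then gives
$$
\lambda\int_2^\infty|f|\,r^{-5}dr\le\sqrt{q/6}\,\|f\|_E .
$$
Since $\|P\|_E^2=\int Pr^{-5}dr$, it follows that $\lambda\|P\|_E\le\sqrt{q/6}$. Taking $f=P-P^{[m]}$ yields (36).

### D. Strong-coupling profile

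The rate in (36) deteriorates at large coupling, where (19) takes over. Integrating that bound in (16) gives
$$
\omega=\frac{J_1}{2\alpha}\big(1-e^{-4\alpha/r^3}\big)\Big[1+O\Big(\frac1{r+L}\Big)\Big].\tag{37}
$$
The exponential belongs to the family of weak-field exterior solutions in Ref. [7]. Equation (37) bounds its error all the way to the horizon, and (8) relates it to an exact black hole.

In particular, $I=2\alpha[1+O(\alpha^{-1/3})]$. For $\xi\ge1$ the exact solutions obey
$$
M\Omega=\frac{j}{2\xi}\big[1+O(\xi^{-1/3})+O(j^2)\big],\qquad \sup_{r\ge2}\big(|h|+|\phi|\big)\lesssim|j|\,\xi^{-2/3}.\tag{38}
$$
The second bound follows from (22), (29), and (32). At fixed nonzero spin, the geometry converges uniformly to Schwarzschild as $\xi\to\infty$.

## IV. Observables: light rings and the shadow edges

On the equator, the angular velocities of null circles are
$$
\Omega_\pm(r)=\frac{-g_{t\varphi}\pm\sqrt{g_{t\varphi}^2-g_{tt}g_{\varphi\varphi}}}{g_{\varphi\varphi}} .
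$$
Light rings are the critical points of these functions, and their impact parameters are $b_\pm=1/\Omega_\pm$. For Schwarzschild, $\Omega_\pm=\pm\sqrt N/r$ has a nondegenerate critical point at $r=3$.

By (34), both light rings persist, with $1/b_\pm=\pm1/(3\sqrt3)+\omega(3)+O(\eta^2/\sigma)$. Reversing $\Omega$ exchanges $b_+$ and $-b_-$, so their sum has no second-order term. The half-width and displacement of the edge-on shadow are therefore
$$
\frac{b_+-b_-}{2}=3\sqrt3\,M\big[1+O(j^2\sigma^{-2/3})\big],\qquad \frac{b_++b_-}{2}=-27\,\omega(3)+O(|j|^3/\sigma).\tag{39}
$$
These formulas hold at every coupling. At $\alpha=0$ the leading displacement is the Kerr value $-2jM$. At strong coupling, (37) gives
$$
\frac{b_++b_-}{2}=-\frac{27\,jM}{2\xi}\big[1+O(\xi^{-1/3})+O(j^2)\big].\tag{40}
$$

## V. Conclusions

We have constructed exact rotating dCS black holes for all couplings, on a spin interval that does not shrink as the coupling grows. On this interval there is no upper bound on $\xi$, as DHR suspected. The Kerr-referenced expansion is valid to any prescribed order. Its metric remainder is bounded by a constant times $\xi^2(1+\xi)^{-3}|j|^{n+1}$, so it vanishes in both the weak- and strong-coupling limits.

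The constants in the nonlinear estimates have not been evaluated. We therefore cannot assert that $j_0$ reaches the spins calibrated in Ref. [9], and the all-spin results of Refs. [4–6] remain complementary at weak coupling. Any finite differentiability can be obtained, but $j_0$ may depend on it. The iteration (31) converges, whereas the spin series is proved only to be asymptotic.

The results treat (1) as an exact classical theory in its stationary sector. They do not address dynamical stability, and they do not extend the range in which dCS gravity is a reliable effective field theory [18]. Existence at strong coupling and large spin remains open.
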